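\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{On nonlinear balance laws with rough forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Balance law, rough path, fractional Brownian motion, entropy solution,
vanishing viscosity, $BV$ estimates, continuous dependence, nonuniqueness}
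\subjclass[2020]{35L65, 35R60, 60L50, 60H15}

\begin{abstract}
We study scalar balance laws whose source is a nonlinear function of the unknown
multiplied by the derivative of an irregular signal, such as a rough path or a
fractional Brownian path. We ask whether entropy solutions are well posed signal by
signal. In one space dimension they are: for $BV$ data, and with no convexity of the
flux, the solution exists, is unique in $BV$, and is a locally Lipschitz function of
the data and of the flow generated by the forcing. For a uniformly convex flux the
theory extends to all bounded data. These restrictions cannot be dropped. For every
$\alpha<1$ we construct $\alpha$--H\"older signals for which uniqueness fails, both
with $BV$ data in two dimensions and with bounded data in one dimension.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the pathwise well-posedness of the balance law
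\begin{equation}\label{eq}
 du+\partial_x f(u)\,dt=\sum_{j=1}^m\sigma_j(x,u)\,dz^j(t),
 \qquad x\in\T=\R/\mathbb Z,\quad 0<t\le T,
\end{equation}
with initial data
\begin{equation}\label{data}
 u(0,x)=u_0(x).
\end{equation}
The signal $z$ is fixed and may have infinite variation. The coefficients
$\sigma_j$ may be nonlinear in $u$. The flux $f$ is smooth and satisfies
\begin{equation}\label{growth}
 \sup_{\xi\in\R}|f'(\xi)|/(1+|\xi|)<\infty .
\end{equation}
This condition is not needed if $\sigma$ is independent of $x$; see
Remark~\ref{rem:growth}.

The forcing will enter only through the flow $\vp_t(x,\xi)$ of the equation
$d\vp=\sigma(x,\vp)\,dz$, $\vp_0=\xi$, in which $x$ is a parameter. We therefore
place our assumptions on the flow. Let $N\ge1$, and let $\mu$ be nondecreasing, with
$\mu(0+)=0$ and $\mu(\tau)\ge\tau$ on $[0,T]$. The class $\cK=\cK(N,\mu)$ consists
of all $\vp$ such that
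\begin{equation}\label{class}
 \vp_0(x,\xi)=\xi,\qquad \partial_\xi\vp_t\ge 1/N,\qquad
 \|\vp_t-\vp_s\|_{C^3_b(\T\times\R)}\le\mu(|t-s|).
\end{equation}
It is convex, and we equip it with the distance
\begin{equation}\label{dist}
 \|\vp-\hat\vp\|:=\sup_{0\le t\le T}\|\vp_t-\hat\vp_t\|_{C^2_b(\T\times\R)} .
\end{equation}
If the $\sigma_j$ are smooth with bounded derivatives of all orders, then every
weakly geometric H\"older rough path generates such a flow. So does every continuous
path when $m=1$; see Section~\ref{sec:general}.

When $z$ is a Brownian motion and the integral is that of It\^o, there is a
well-developed theory in every dimension \cite{FN,DV,CDK,BVW}. It rests on one
cancellation: the noise changes the $L^1$--distance of two solutions by a
martingale, which disappears in expectation. Chen--Ding--Karlsen \cite{CDK} observed
that, for $\sigma=\sigma(u)$, the spatial derivative of a viscous solution solves
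the linearized equation and so enjoys the same cancellation. This gave them $BV$
bounds uniform in the viscosity and, from these, continuous dependence estimates.
For a signal that is not a semimartingale the cancellation is lost. The constant in
Kruzhkov's estimate \cite{Kr} then grows exponentially with the total variation
of $z$.

Pathwise theories exist when the signal multiplies the flux \cite{LPS,DGHT}, also in
the presence of an It\^o source \cite{Ho}. For rough sources, they cover additive
forcing \cite{EKMS,SS} and forcing that is affine in $u$ (Friz--Gess \cite{FG}). For
Hamilton--Jacobi equations, Lions--Souganidis \cite{LS} remove a nonlinear source by
the substitution $u=\vp_t(x,v)$ of Doss and Sussmann \cite{Do,Su}.
Lions--Perthame--Souganidis \cite{LPS} pointed out the obstruction for conservation
laws: the substitution does not preserve shocks. As far as we know, pathwise
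uniqueness and stability with a nonlinear $\sigma$ have remained open, even for the
Burgers equation with a fractional Brownian signal of Hurst index $H>\frac12$.

We answer this question as follows.
\begin{itemize}
\item[(a)] For every $\vp\in\cK$ and $u_0\in BV(\T)$ there is exactly one entropy
solution of uniformly bounded variation. It depends on $(u_0,\vp)$ in a locally
Lipschitz way (Theorem~\ref{thm:BV}).
\item[(b)] If $f''>0$ and $\mu$ is a power, the problem is well posed for all
$u_0\in L^\infty(\T)$. The Lipschitz constant for the data does not involve their
variation (Theorem~\ref{thm:convex}).
\item[(c)] Statement (a) is false in two dimensions, and (b) is false if $f$ is only
convex. Both fail for signals that are H\"older continuous of any prescribed order
$\alpha<1$ (Theorem~\ref{thm:non}).
\end{itemize}
Uniqueness in (a) and (b) is proved among solutions whose variation is bounded,
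respectively locally bounded for $t>0$. The solutions in (c) lie in these classes.
The signals in (c) are specially constructed, so (c) does not decide what happens
for almost every fractional Brownian path in several dimensions.

We follow the plan of \cite{CDK}, with estimates that are uniform in the signal
instead of estimates in expectation. As in that paper,
the spatial derivative solves the linearized equation. We use this fact twice. It gives the
$BV$ bound, and it supplies a second solution against which any other solution of
the linearized equation can be measured. After the substitution $u=\vp_t(x,v)$, the
only dangerous term in the linearized equation turns out to be the \emph{Wronskian}
of these two solutions. That Wronskian is dissipated by the area functional of
Bianchini--Bressan \cite{BB1,BB2}, which takes the place of the martingale
cancellation.

We now fix the approximations. A flow $\vp\in\cK$ is \emph{smooth} if all
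derivatives of $\vp-\xi$ in $(t,x,\xi)$ exist and are bounded. Smooth flows are dense
in $\cK$ for \eqref{dist}: set $\vp_t=\xi$ for $t<0$ and mollify $\vp-\xi$ in all
variables, using only past times. For a smooth flow define $g$ by
$\partial_t\vp_t=g(t,x,\vp_t)$. For $0<\e\le1$, let $u^\e$ be the smooth solution of
\begin{equation}\label{visc}
 \partial_tu^\e+\partial_xf(u^\e)=g(t,x,u^\e)+\e\,\partial_x^2u^\e,
 \qquad u^\e(0)=u_0*J_\e,
\end{equation}
where $J_\e$ is a standard mollifier. As $\e\to0$, $u^\e$ converges in
$C([0,T];L^1)$ to the Kruzhkov solution \cite{Kr}.

We write $\|\cdot\|_p$ for the norm of $L^p(\T)$. The letter $K$ denotes constants
that depend only on $f$, $T$, $N$, $\mu(T)$ and a bound $M$ for $\|u_0\|_\infty$,
and also on $\alpha$ when $\mu(\tau)=N\tau^\alpha$. \emph{They never depend on $\e$
or on $g$.} Let $\vp_{s,t}=\vp_t\circ\vp_s^{-1}$, where composition and inversion
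act on $\xi$. Since $\vp_{s,t}-\vp_{s,t'}=(\vp_t-\vp_{t'})\circ\vp_s^{-1}$, the
restarted flows $t\mapsto\vp_{s,s+t}$ belong to $\cK(K,K\mu)$. In particular,
\begin{equation}\label{near}
 \|\vp_{s,t}-\xi\|_{C^3_b}\le K\mu(t-s).
\end{equation}
On a time window $[s,s']$, put
\begin{equation}\label{subst}
 \Phi(t,x,\xi)=\vp_{s,t}(x,\xi),\qquad u^\e=\Phi(t,x,v).
\end{equation}
The chain rule removes $g$ from \eqref{visc} and gives
\begin{equation}\label{E}
 v_t+Av_x+B=\e\,(v_{xx}+Cv_x^2),
\end{equation}
where the coefficients, evaluated at $(t,x,v)$, are
\begin{equation}\label{ABC}
 A=f'(\Phi)-2\e\frac{\Phi_{x\xi}}{\Phi_\xi},\qquad
 B=\frac{f'(\Phi)\Phi_x-\e\Phi_{xx}}{\Phi_\xi},\qquad
 C=\frac{\Phi_{\xi\xi}}{\Phi_\xi}.
\end{equation}
Subscripts on $A,B,C$ denote partial derivatives. On bounded sets of $\xi$, these
coefficients and their first derivatives in $(x,\xi)$ are bounded by $K$. Moreover,
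$|C|+|C_x|+|C_\xi|\le K\mu(t-s)$.

The paper proceeds as follows. Section~\ref{sec:BV} contains the $BV$ and gradient
bounds, and Section~\ref{sec:cd} the continuous dependence estimates for
\eqref{visc}. In Section~\ref{sec:time} we define entropy solutions and describe
their behavior over short times. Well-posedness is proved in Section~\ref{sec:wp},
and the counterexamples are built in Section~\ref{sec:non}.
Section~\ref{sec:general} treats rough paths, operator splitting and the It\^o case.

\section{Uniform spatial $BV$--estimates}\label{sec:BV}

In this section $\vp\in\cK$ is smooth and $\|u_0\|_\infty\le M$. Set
\[
 p=v_x,\qquad b=A-\e Cp .
\]
Then \eqref{E} reads $v_t+bp+B=\e p_x$. Differentiating in $x$, we obtain, on any
window,
\begin{equation}\label{peq}
 p_t+(bp)_x-\e p_{xx}=-B_\xi\,p-B_x=:S .
\end{equation}

\begin{theorem}[Spatial $BV$ estimate]\label{thm:bounds}
For $0\le s\le t\le T$,
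\[
 \|u^\e(t)\|_\infty+\e\|u^\e_x(t)\|_\infty\le K,\qquad
 \|u^\e_x(t)\|_1\le K\big(1+\|u^\e_x(s)\|_1\big).
\]
\end{theorem}

\begin{proof}
We use the window $[0,T]$. As $u^\e_x=\Phi_x+\Phi_\xi p$, it suffices to estimate
$v$. By \eqref{growth}, $|B|\le K(1+|\xi|)$, so the maximum principle gives
\begin{equation}\label{sup}
 \tfrac{d}{dt}\|v\|_\infty\le K(1+\|v\|_\infty).
\end{equation}
Hence $|v|\le K$. Kato's inequality for \eqref{peq} now gives
\begin{equation}\label{tv}
 \tfrac{d}{dt}\|p\|_1\le\|S\|_1\le K(1+\|p\|_1),
\end{equation}
and the second assertion follows.

For the gradient bound we use Kruzhkov's method of an additional variable
\cite{Kr2}. Let $\Lambda$ bound $|A|,|B|,|C|$ on the range of $v$. Put
$P_0=M\|J_1'\|_{L^1(\R)}$, so that $\e|v_x(0)|\le P_0$. For $P>P_0$, solve
\[
 \omega''=-(2\Lambda+1)(1+\omega'^2),\qquad \omega(0)=0,\quad\omega'(0)=P,
\]
up to the point $\ell$ where $\omega'(\ell)=P_0$. Then
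$\omega(\ell)=(4\Lambda+2)^{-1}\log\frac{1+P^2}{1+P_0^2}$. Fix $P$ so that this
number exceeds $2\sup|v|$. For $x,y\in\R$ with $|x-y|\le\e\ell$, consider
\[
 D(t,x,y)=v(t,x)-v(t,y)-\omega(|x-y|/\e).
\]
It is nonpositive when $t=0$, when $x=y$, and when $|x-y|=\e\ell$. At a positive
maximum we would have $D_t\ge0$, $v_x(t,x)=v_x(t,y)=\pm\omega'/\e$, and
$v_{xx}(t,x)-v_{xx}(t,y)\le2\omega''/\e^2$. But then \eqref{E} yields
\[
 \e D_t\le2\omega''+2\Lambda(\omega'^2+\omega'+1)
 \le2\omega''+3\Lambda(1+\omega'^2)<0 .
\]
Thus $D\le0$, and $\e|v_x|\le P$.
\end{proof}

\begin{remark}\label{rem:growth}
Condition \eqref{growth} is used only in \eqref{sup}. If $\vp$ does not depend on
$x$, then $B=0$ and any smooth flux is allowed.
\end{remark}

For convex fluxes there is an estimate of Oleinik type \cite{Ol}.

\begin{lemma}[One-sided estimate]\label{lem:ol}
Suppose that $f''>0$ and $\mu(\tau)=N\tau^\alpha$. There is $t_0\ge1/K$ such that,
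on the window starting at $0$ and for $\e,t\le t_0$,
\begin{equation}\label{local}
 \sup_x\int_{|y-x|\le t+\e}|p(t,y)|\,dy\le K .
\end{equation}
Moreover, $\|u^\e_x(t)\|_1\le K/t$ for $0<t\le T$ and $\e\le t_0$.
\end{lemma}

\begin{proof}
At a spatial maximum of $p$ we have $p\ge0$, and \eqref{E} gives
\[
 p_t\le-\big(A_\xi-\e C_x-\e C_\xi p\big)p^2+K(1+p).
\]
We know that $\e|p|\le K$. By \eqref{near}, the bracket therefore equals
$f''(v)+O(t^\alpha)$. For $t\le t_0$, with $t_0$ small, the maximum $\bar p(t)$ thus
satisfies $\bar p'\le-c\bar p^2+K$, where $c\ge1/K$. Also $\bar p(0)\le P_0/\e$.
Comparison with a large multiple of $(t+\e)^{-1}$ gives $p\le K/(t+\e)$.

For every interval $I$ we have $\int_I|p|\le2\int_Ip^++2\|v\|_\infty$. This proves
\eqref{local}, and the last assertion for $t\le t_0$. For $t>t_0$ apply
Theorem~\ref{thm:bounds} with $s=t_0$.
\end{proof}

\section{Continuous dependence estimates}\label{sec:cd}

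The following lemma is a periodic and localized form of the area estimate of
Bianchini--Bressan \cite{BB1,BB2}.

\begin{lemma}[Area functional]\label{lem:area}
Let $b,k,p$ be smooth and periodic in $x$, with
\[
 k_t+(bk)_x-\e k_{xx}=R,\qquad p_t+(bp)_x-\e p_{xx}=S .
\]
Let $\chi(t,r)\in[0,1]$ be smooth, periodic and even in $r$, with $\chi(t,0)=1$. Put
\begin{gather*}
 w=pk_x-kp_x,\qquad W(t,x,y)=k(t,x)p(t,y)-k(t,y)p(t,x),\\
 \cA(t)=\frac12\iint_{\T^2}\chi(t,x-y)\,|W(t,x,y)|\,dx\,dy .
\end{gather*}
Then $\frac{d}{dt}\|k\|_1\le\|R\|_1$ and, in the sense of distributions,
\begin{equation}\label{area}
\begin{split}
 \cA'+2\e\|w\|_1&\le\iint\chi\,\big(|R(x)||p(y)|+|k(x)||S(y)|\big)\,dx\,dy\\
 &\quad+\iint\big(|\chi_t|+2\|b\|_\infty|\chi_r|+2\e|\chi_{rr}|\big)
 |k(x)||p(y)|\,dx\,dy .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is Kato's inequality. With $\mathbf b=(b(t,x),b(t,y))$,
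\begin{multline*}
 W_t+\operatorname{div}(\mathbf bW)-\e\Delta W\\
 =R(x)p(y)-R(y)p(x)+k(x)S(y)-k(y)S(x)=:\Sigma .
\end{multline*}
As in \cite{CDK}, let $\eta_\rho(r)=\rho\,\bar\eta(r/\rho)$, where $\bar\eta$ is
smooth, even and convex, with $\bar\eta'(r)=\sgn r$ for $|r|\ge1$. Then
\begin{multline*}
 \partial_t\eta_\rho(W)+\operatorname{div}(\mathbf b\,\eta_\rho(W))
 -\e\Delta\eta_\rho(W)+\e\eta_\rho''(W)|\nabla W|^2\\
 =\eta_\rho'(W)\Sigma
 +\big(\eta_\rho(W)-W\eta_\rho'(W)\big)\operatorname{div}\mathbf b .
\end{multline*}
The last term is $O(\rho)$. We multiply by $\chi/2$, integrate, and let $\rho\to0$.
Only the dissipation requires attention.

The function $W$ vanishes on the diagonal, and there $W_x=-W_y=w$. If $w(t,x)\ne0$,
the change of variable $y\mapsto W(t,x,y)$ near $y=x$ shows that
\[
 \liminf_{\rho\to0}\int\chi\,\eta_\rho''(W)\,W_y^2\,dy\ge2|w(t,x)| .
\]
The same holds with the roles of $x$ and $y$ exchanged. By Fatou's lemma, the
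dissipation contributes at least $\frac12\cdot4\e\|w\|_1$. The remaining terms give
the right side of \eqref{area}, by the symmetry in $(x,y)$.
\end{proof}

\begin{theorem}[Continuous dependence in $BV$]\label{thm:cd}
Let $\vp,\hat\vp\in\cK$ be smooth. Let $u_0,\hat u_0$ be bounded by $M$, with
variation at most $V$. Then the corresponding solutions of \eqref{visc} satisfy
\begin{equation}\label{lip}
 \sup_{0\le t\le T}\|u^\e(t)-\hat u^\e(t)\|_1
 \le L\big(\|u_0-\hat u_0\|_1+\|\vp-\hat\vp\|\big),
\end{equation}
where $L$ depends only on $f,T,N,\mu,M,V$. If $\mu(\tau)=N\tau^\alpha$, one may take
$L=\exp(K(1+V)^{1/\alpha})$.
\end{theorem}

\begin{proof}
We use a homotopy, as in \cite{BB2}. For $\theta\in[0,1]$, let $u^\theta$ solve
\eqref{visc} with the flow $\vp^\theta=(1-\theta)\vp+\theta\hat\vp\in\cK$ and the
datum $(1-\theta)u_0+\theta\hat u_0$. It is smooth in $\theta$, and it suffices to
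bound $\|\partial_\theta u^\theta(t)\|_1$ by the right side of \eqref{lip}. Write
$\Delta_0=\|\vp-\hat\vp\|$.

\emph{Step 1: The linearized equation.} On a window $[s,s']$, define
$\Phi=\vp^\theta_{s,t}$ and $v$ by \eqref{subst}, and put $k=\partial_\theta v$.
Differentiating $\Phi\circ\vp_s^\theta=\vp^\theta_t$ in $\theta$ shows that
$\|\partial_\theta\Phi\|_{C^2_b}\le K\Delta_0$. Hence
$|A_\theta|+|B_\theta|+|C_\theta|\le K\Delta_0$, and
\begin{equation}\label{convert}
 k(s)=\partial_\theta u^\theta(s),\qquad
 \|\partial_\theta u^\theta(t)\|_1\le K\big(\|k(t)\|_1+\Delta_0\big).
\end{equation}
The $\theta$--derivative of \eqref{E} is
\[
 k_t+Ak_x+A_\xi pk+B_\xi k+A_\theta p+B_\theta
 =\e\big(k_{xx}+2Cpk_x+C_\xi p^2k+C_\theta p^2\big).
\]
On the other hand,
\[
 (bk)_x=Ak_x+A_\xi pk+A_xk-\e\big(Cpk_x+Cp_xk+C_\xi p^2k+C_xpk\big).
\]
Therefore $k_t+(bk)_x-\e k_{xx}=R$, with the same $b$ as in \eqref{peq} and with
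\begin{equation}\label{key}
 R=\e C\,(pk_x-kp_x)+(A_x-B_\xi-\e C_xp)\,k
 +\big(\e C_\theta p^2-A_\theta p-B_\theta\big).
\end{equation}
The first term is $\e Cw$. Since $\e|p|\le K$, we conclude that
\begin{equation}\label{R}
 \|R\|_1\le\e\|C\|_\infty\|w\|_1+K\|k\|_1+K(1+\|p\|_1)\Delta_0 .
\end{equation}

\emph{Step 2: One window.} By Theorem~\ref{thm:bounds}, on every window
$1+\|p\|_1\le V_1:=K(1+V)$. Choose $\tau_0>0$ so that $\|C\|_\infty\le1/V_1$
whenever $s'-s\le\tau_0$. This is possible because $|C|\le K\mu(s'-s)$. Take
$\chi\equiv1$ and
\[
 \cF=\|k\|_1+\cA/V_1,\qquad\text{so that}\quad\|k\|_1\le\cF\le2\|k\|_1 .
\]
By Lemma~\ref{lem:area}, \eqref{R}, and the bound $\|S\|_1\le KV_1$,
\[
 \cF'\le2\|R\|_1-\frac{2\e}{V_1}\|w\|_1+K\|k\|_1\le K\cF+KV_1\Delta_0 .
\]
Gronwall's inequality and \eqref{convert} give
\begin{equation}\label{window}
 \|\partial_\theta u^\theta(t)\|_1
 \le K\big(\|\partial_\theta u^\theta(s)\|_1+V_1\Delta_0\big),
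 \qquad 0\le t-s\le\tau_0 .
\end{equation}
We iterate this over at most $1+T/\tau_0$ windows to obtain \eqref{lip}. If
$\mu(\tau)=N\tau^\alpha$, we may take $\tau_0=(KV_1)^{-1/\alpha}$.
\end{proof}

For convex fluxes we localize the area functional at the scale on which the
variation is bounded.

\begin{theorem}[Continuous dependence in $L^\infty$]\label{thm:cd2}
Suppose that $f''>0$ and $\mu(\tau)=N\tau^\alpha$. Let $\vp=\hat\vp\in\cK$ be
smooth, and let $u_0,\hat u_0$ be bounded by $M$. Then, for all small $\e$,
\[
 \sup_{0\le t\le T}\|u^\e(t)-\hat u^\e(t)\|_1\le K\|u_0-\hat u_0\|_1 .
\]
\end{theorem}

\begin{proof}
We keep the notation of the previous proof, now with $\Delta_0=0$, and start with
the window $[0,t_0]$. Let $\ell=t+\e$, and let $V_2\le K$ be the bound in
\eqref{local}. Put $\kappa(t)=K_0\ell^\alpha$, with $K_0$ so large that
$\|C(t)\|_\infty\le\kappa(t)$. Decreasing $t_0$, we may assume that $\ell\le\frac12$
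and $\kappa V_2\le1$ for $t,\e\le t_0$.

Take $\chi(t,r)=\chi_0(r/\ell)$ for $|r|\le\frac12$, where $\chi_0$ is an even
cut-off supported in $(-1,1)$ with $\chi_0(0)=1$. Then
\[
 |\chi_t|+|\chi_r|+\e|\chi_{rr}|\le K\ell^{-1}\mathbf 1_{|r|\le\ell},\qquad
 |b|\le K,\qquad |S|\le K(1+|p|).
\]
So \eqref{local} and \eqref{area} give
\[
 \cA\le V_2\|k\|_1,\qquad
 \cA'+2\e\|w\|_1\le V_2\|R\|_1+K\ell^{-1}\|k\|_1 .
\]
For $\cF=\|k\|_1+\kappa\cA$ we deduce from \eqref{R} that
\[
 \cF'\le2\|R\|_1-2\kappa\e\|w\|_1+K(\kappa/\ell+\kappa')\|k\|_1
 \le K(t+\e)^{\alpha-1}\cF .
\]
The coefficient is integrable uniformly in $\e$. Hence
$\|\partial_\theta u^\theta(t)\|_1\le K\|u_0-\hat u_0\|_1$ for $t\le t_0$. On
$[t_0,T]$ the variation of $u^\theta$ is at most $K$, by Lemma~\ref{lem:ol}, and we
conclude with \eqref{window}.
\end{proof}

\section{Entropy solutions and temporal $L^1$--continuity}\label{sec:time}

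For $\Theta\in C^2(\R)$, equation \eqref{E} implies
\begin{equation}\label{entvisc}
 \partial_t\Theta(v)+\Theta'(v)(Av_x+B)
 =\e\,\partial_x^2\Theta(v)-\e\big(\Theta''-C\Theta'\big)(v)\,v_x^2 .
\end{equation}
The condition $\Theta''\ge C\Theta'$ says exactly that $\Theta(v)$ is a convex
function of $u$. This motivates a definition in which no time derivative of $\vp$
appears.

\begin{definition}[Entropy solutions]\label{def}
Let $\vp\in\cK$. A bounded function $u\in C([0,T];L^1(\T))$ with $u(0)=u_0$ is an
\emph{entropy solution} of \eqref{eq}--\eqref{data} if the following holds on every
window $[s,s']\subset[0,T]$. Define $v$ by $u=\vp_{s,t}(x,v)$, and $A,B,C$ by
\eqref{ABC} with $\e=0$. Then, for every $\lambda>\sup|C|$ and every
$\Theta\in C^2(\R)$ with $\Theta''\ge\lambda|\Theta'|$,
\begin{equation}\label{ent}
 \partial_t\Theta(v)+\partial_x\big[Q(t,x,v)\big]-Q_x(t,x,v)
 +\Theta'(v)B(t,x,v)\le0
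\end{equation}
in $\mathcal D'((s,s')\times\T)$, where
$Q(t,x,\xi)=\int_0^\xi\Theta'(\zeta)A(t,x,\zeta)\,d\zeta$.
\end{definition}

Letting $\e\to0$ in \eqref{entvisc} shows that, for a smooth flow, the Kruzhkov
solution is an entropy solution. The notion is also stable. Suppose that
$\vp^n\to\vp$ in $\cK$, and that uniformly bounded entropy solutions $u^n$ for
$\vp^n$ converge to $u$ in $C([0,T];L^1)$. Then $A,A_x,B,C$ converge uniformly on
bounded sets, the inequality $\lambda>\sup|C^n|$ holds for large $n$, and $u$ is an
entropy solution for $\vp$. The definition, and these two facts, carry over to
$\T^d$ with the obvious changes.

Let $\mathcal S_t$ be the Kruzhkov semigroup of $u_t+f(u)_x=0$. The next theorem is
proved by the doubling argument of \cite[Section~5]{CDK}, with an entropy adapted to
the forcing.

\begin{theorem}[Short-time behavior]\label{thm:local}
Let $u$ be an entropy solution with $|u|\le M$ and $u(s)\in BV$. For $t=s+\tau\le T$,
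\begin{equation}\label{loc}
 \big\|u(t)-\vp_{s,t}(\cdot,\mathcal S_\tau u(s))\big\|_1
 \le K\big(1+|u(s)|_{BV}\big)\,\tau\mu(\tau).
\end{equation}
In particular, $\|u(t)-u(s)\|_1\le K(1+|u(s)|_{BV})\,\mu(\tau)$.
\end{theorem}

\begin{proof}
We work on the window $[s,s+\tau]$. By \eqref{near}, there is $\lambda=K\mu(\tau)$
such that $\lambda>\sup|C|$ and, on the relevant bounded range,
$|A-f'|+|A_x|+|B|\le\lambda$. Put
\[
 \eta(r)=\frac{e^{\lambda|r|}-1}{\lambda}\ge|r| .
\]
We have $\eta''\ge\lambda|\eta'|$ in the sense of distributions, and mollification
preserves this inequality. So \eqref{ent} applies to the mollifications of
$\eta(\cdot-c)$. In the limit we obtain, for $|c|\le K$,
\begin{gather*}
 \partial_t\eta(v-c)+\partial_x\big[Q(t,x,v,c)\big]\le K\lambda,\\
 Q(t,x,\xi,c)=\int_c^\xi\eta'(\zeta-c)A(t,x,\zeta)\,d\zeta .
\end{gather*}
As $\eta$ is convex, the function $\bar v(t')=\mathcal S_{t'-s}u(s)$ satisfies
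\[
 \partial_{t'}\eta(\bar v-c)+\partial_y\bar Q(\bar v,c)\le0,\qquad
 \bar Q(\xi,c)=\int_c^\xi\eta'(\zeta-c)f'(\zeta)\,d\zeta .
\]

Take $c=\bar v(t',y)$ in the first inequality and $c=v(t,x)$ in the second. Test
with $\psi(t)J_{\delta'}(t-t')J_\delta(x-y)$, where
$0\le\psi\in C_c^\infty(s,s+\tau)$, and add. Since $\eta$ is even, the derivatives
of $J_{\delta'}$ cancel, and
\[
 -\int\eta(v-\bar v)\,\psi'J_{\delta'}J_\delta
 \le-\int E(t,x,v,\bar v)\,\psi J_{\delta'}\,\partial_yJ_\delta(x-y)
 +K\lambda\int\psi\,dt,
\]
where $E(t,x,\xi,c)=Q(t,x,\xi,c)-\bar Q(c,\xi)$. This function is Lipschitz in $c$,
with
\[
 \partial_cE=\sgn(c-\xi)\big(A(t,x,c)-f'(c)\big)+O(\lambda)=O(\lambda).
\]
We integrate by parts in $y$ and use $|\bar v(t')|_{BV}\le|u(s)|_{BV}$. The right
side is then at most $K\lambda(1+|u(s)|_{BV})\int\psi\,dt$.

Let $\delta',\delta\to0$, and let $\psi$ tend to the indicator of the window.
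Because $v(s)=\bar v(s)$, we find
$\|(v-\bar v)(s+\tau)\|_1\le K\lambda\tau(1+|u(s)|_{BV})$. Applying $\vp_{s,t}$
gives \eqref{loc}. The last assertion follows from \eqref{near} and
$\|\mathcal S_\tau u(s)-u(s)\|_1\le K\tau|u(s)|_{BV}$.
\end{proof}

\section{Well-posedness theory}\label{sec:wp}

\begin{theorem}[Well-posedness in $BV$]\label{thm:BV}
Let $\vp\in\cK$ and $u_0\in BV(\T)$. There is exactly one entropy solution $u$ of
\eqref{eq}--\eqref{data} with $\sup_t|u(t)|_{BV}<\infty$. It has the following
properties.
\begin{itemize}
\item[(i)] $\|u(t)\|_\infty\le K$ and $|u(t)|_{BV}\le K(1+|u_0|_{BV})$.
\item[(ii)] If $\hat u$ corresponds to $\hat\vp\in\cK$ and $\hat u_0$, and both data
are bounded by $M$ and have variation at most $V$, then
\[
 \sup_{0\le t\le T}\|u(t)-\hat u(t)\|_1
 \le L\big(\|u_0-\hat u_0\|_1+\|\vp-\hat\vp\|\big),
\]
with $L$ as in Theorem~\ref{thm:cd}.
\item[(iii)] If $\vp$ is smooth, then $u$ is the Kruzhkov solution.
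\end{itemize}
\end{theorem}

\begin{proof}
\emph{Existence.} For smooth flows, let $\e\to0$ in Theorems~\ref{thm:bounds} and
\ref{thm:cd}. This gives (i) and (ii) for Kruzhkov solutions. For general $\vp$,
take smooth $\vp^n\to\vp$ in $\cK$. By (ii), the corresponding Kruzhkov solutions
converge in $C([0,T];L^1)$, and the limit does not depend on the sequence. It is an
entropy solution, and (i)--(iii) hold.

The same construction, applied to the restarted flows, defines operators $U_{s,t}$
on $BV$. They satisfy (i) and (ii) with constants independent of $s$ and $t$. The
identity $U_{r,t}U_{s,r}=U_{s,t}$, $s\le r\le t$, holds for smooth flows, and hence
in general.

\emph{Uniqueness.} We use the telescoping argument familiar from Lipschitz
semigroups \cite[Chapter~2]{Br}. Let $u$ be an entropy solution whose variation on
$[s,t]$ is at most $V$. Divide $[s,t]$ by points $t_i$ into $n$ intervals of length
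$\tau$. Theorem~\ref{thm:local} applies both to $u$ and to $U_{t_i,\cdot}\,u(t_i)$,
so that
\[
 \|u(t_{i+1})-U_{t_i,t_{i+1}}u(t_i)\|_1\le K(1+V)\tau\mu(\tau).
\]
Both functions on the left are bounded by $K$ and have variation at most $K(1+V)$.
By (ii), with $L$ independent of $n$,
\begin{align*}
 \|u(t)-U_{s,t}u(s)\|_1
 &\le\sum_{i=0}^{n-1}\big\|U_{t_{i+1},t}\,u(t_{i+1})
 -U_{t_{i+1},t}\,U_{t_i,t_{i+1}}u(t_i)\big\|_1\\
 &\le LK(1+V)\,T\mu(\tau).
\end{align*}
Letting $n\to\infty$, we obtain
\begin{equation}\label{ident}
 u(t)=U_{s,t}u(s).
\end{equation}
The choice $s=0$ proves uniqueness.
\end{proof}

\begin{theorem}[Well-posedness in $L^\infty$]\label{thm:convex}
Suppose that $f''>0$ and $\mu(\tau)=N\tau^\alpha$. For $\vp\in\cK$ and
$\|u_0\|_\infty\le M$ there is exactly one entropy solution whose variation is
locally bounded on $(0,T]$. It satisfies $|u(t)|_{BV}\le K/t$. Two such solutions
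with the same flow, and with data bounded by $M$, satisfy
\begin{equation}\label{lip2}
 \|u(t)-\hat u(t)\|_1\le K\|u_0-\hat u_0\|_1 .
\end{equation}
The solution depends continuously on $\vp\in\cK$ in $C([0,T];L^1)$.
\end{theorem}

\begin{proof}
For $BV$ data, both estimates follow from Lemma~\ref{lem:ol} and
Theorem~\ref{thm:cd2}, on letting $\e\to0$ and then $\vp^n\to\vp$. For bounded data,
mollify $u_0$. By \eqref{lip2}, the solutions converge in $C([0,T];L^1)$, uniformly
in $\vp\in\cK$. This gives existence, the two estimates, and continuity in $\vp$.

Let $u$ and $\tilde u$ be two solutions in the stated class with the same datum.
Both satisfy \eqref{ident} for every $s>0$. Applying \eqref{lip2} to the restarted
flow gives $\|u(t)-\tilde u(t)\|_1\le K\|u(s)-\tilde u(s)\|_1$, with $K$ independent
of $s$. Now let $s\to0$.
\end{proof}

\section{Nonuniqueness}\label{sec:non}

In the examples below, a shock runs through a motionless pattern. Each oscillation
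of the signal is timed to match a piece of the pattern, and it slightly amplifies
any displacement of the shock. Infinitely many oscillations accumulate at $t=0$.
Cascades of this general kind produce nonuniqueness for rough differential equations
in the work of Davie \cite{Da} and Gassiat \cite{Ga}.

\begin{theorem}[Nonuniqueness]\label{thm:non}
Let $0<\alpha<1$. In each of the following cases there are a smooth flux $f$ with
bounded derivatives, $\sigma\in C_c^\infty(\R)$, $T>0$, and a path
$z\in C^\alpha[0,T]$, smooth on $(0,T]$, such that
\[
 du+\operatorname{div}f(u)\,dt=\sigma(u)\,dz\qquad\text{on }\T^d
\]
has two distinct entropy solutions with the same initial datum.
\begin{itemize}
\item[(i)] $d\ge2$, and both solutions satisfy $\sup_{0\le t\le T}|u(t)|_{BV}<\infty$.
\item[(ii)] $d=1$, $f$ is convex, and the variation of both solutions is locally
bounded on $(0,T]$.
\end{itemize}
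The two solutions are Kruzhkov solutions on $[s,T]$ for every $s>0$.
\end{theorem}

\begin{proof}
We first prove (i). It suffices to take $d=2$, with coordinates $(x,y)$.

\emph{Step 1: An equation for the shock.} Let $f_1$ be smooth and convex, with
$f_1=0$ on $(-\infty,1]$, $f_1''\ge1$ on $[2,4]$, and $f_1''$ compactly supported.
Let $f_2\in C_c^\infty(2,4)$ satisfy
\[
 f_2(u)=\kappa(u-3)f_1(u)\ \text{ on }[\tfrac52,\tfrac72],\qquad |f_2''|\le f_1'' .
\]
A cut-off achieves this for a small $\kappa\in(0,1]$. Put $f=(f_1,f_2)$. Choose
$\sigma$ with $\sigma=0$ on $[0,1]$ and $\sigma=1$ on $[\frac52,\frac72]$.

Let $Z:[0,\infty)\to[-\frac12,\frac12]$ be $\alpha$--H\"older and smooth on
$(0,\infty)$, with $Z(0)=0$. Let $F$ be the inverse of the bi-Lipschitz map
$s\mapsto\int_0^s d\varsigma/f_1(3+Z(\varsigma))$, and put $z=Z\circ F$. Then $z$
has the required regularity, and $F'=f_1(3+z)$.

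Suppose that $r(x,y)\in[0,1]$ and $G(x,y)>0$ are smooth for $x>0$, that $G\to0$
uniformly as $x\to0$, and that
\begin{equation}\label{front}
 G_x+\kappa Z(G)G_y=3+Z(G)-r,\qquad |G_y|\le1\le G_x\le4 .
\end{equation}
Define
\begin{equation}\label{sol}
 u(t,x,y)=\begin{cases}3+z(t)&\text{if $x\le0$ or $G(x,y)<F(t)$},\\
 r(x,y)&\text{otherwise}.\end{cases}
\end{equation}
For $t>0$, this function solves the equation on both sides of the surface $G=F(t)$,
because $f(r)=0$ and $\sigma(r)=0$. The equation in \eqref{front} is the
Rankine--Hugoniot condition on that surface. The jump is admissible: $\nabla G$
points towards the smaller state $r$, and $\xi\mapsto f(\xi)\cdot\nabla G$ is convex.
The initial datum equals $3$ for $x<0$ and $r$ for $x>0$.

So we need two solutions $G$ of \eqref{front} with the same $r$. It is convenient to
replace $x$ by the coordinate $s$ given by
\[
 x=\int_0^s\frac{d\varsigma}{n(\varsigma)},\qquad n=\tfrac52+Z .
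\]
Then $G_x=n(s)G_s$, and $G=s$ solves \eqref{front} with $r=\frac12$.

\emph{Step 2: The first solution and the pattern.} Fix $1<\beta<1/\alpha$ and
$0\not\equiv\zeta\in C_c^\infty(0,1)$. For $j\ge j_0$, with $j_0$ large, put
\[
 \ell_j=j^{-\beta},\qquad a_j=\ell_j^\alpha,\qquad s_j=\sum_{i\ge j}\ell_i,\qquad
 I_j=[s_{j+1},s_j].
\]
On $I_j$, write $\vt=(s-s_{j+1})/\ell_j$ and set $Z(s)=a_j\zeta(\vt)$. Set $Z=0$
elsewhere. The H\"older seminorm of $Z$ on $I_j$ does not depend on $j$, and $Z$
vanishes at the endpoints. Hence $Z\in C^\alpha$.

Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$. For a small $\gamma>0$, put
\[
 \Gamma(\vt,Y)=\vt+\gamma\big(\zeta''(\vt)+Y\zeta'(\vt)\big)\chi(Y),\qquad
 \Gamma_0(\vt)=\Gamma(\vt,0).
\]
Each $\Gamma(\cdot,Y)$ is a diffeomorphism of $[0,1]$, equal to the identity near
the endpoints. Define $y_*(s)$ by $y_*(0)=0$ and
$y_*'=\kappa a_j\zeta(\Gamma_0(\vt))/n(s)$ on $I_j$. Finally, put
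\[
 G^1(s,y)=s_{j+1}+\ell_j\,\Gamma(\vt,Y),\qquad Y=\frac{y-y_*(s)}{\ell_j},
 \qquad s\in I_j,
\]
and $G^1=s$ for $s\ge s_{j_0}$. Then $G^1_s=1+O(\gamma)$ and $G^1_y=O(\gamma)$.

We \emph{define} $r$ by the equation in \eqref{front} with $G=G^1$. Then
$r=\frac12+O(\gamma+a_{j_0})\in[0,1]$. Moreover, $r=\frac12$ outside the sets
$\{s\in I_j,\ |Y|\le1\}$. The $j$th set has area $O(\ell_j^2)$, and on it
$|\nabla r|=O(1/\ell_j)$. Since $\sum\ell_j<\infty$, the gradient of $r$ is
integrable on $\{x>0\}$.

\emph{Step 3: The second solution.} The function $G^2=G^1+D$ solves the equation in
\eqref{front} if and only if
\begin{equation}\label{Deq}
 n(s)D_s+\kappa Z(G^1+D)D_y=\big(Z(G^1+D)-Z(G^1)\big)\big(1-\kappa G^1_y\big).
\end{equation}
On $I_j$ write $D=\ell_jH$. The function $Z$ vanishes within a distance of order
$\ell_j$ from the endpoints of $I_j$. So, for $|H|$ below a fixed constant,
$Z(G^1+D)=a_j\zeta(\Gamma+H)$. The characteristics of \eqref{Deq} then solve
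\begin{gather*}
 \frac{d}{d\vt}(Y,H)=\frac{a_j}{\frac52+a_j\zeta(\vt)}\,X(\vt,Y,H),\\
 X=\Big(\kappa\big[\zeta(\Gamma+H)-\zeta(\Gamma_0)\big],\
 \big[\zeta(\Gamma+H)-\zeta(\Gamma)\big](1-\kappa\Gamma_Y)\Big).
\end{gather*}
The field $X$ does not depend on $j$. It vanishes at the origin and is tangent to
the line $H=0$. Its average $\bar X=\int_0^1X\,d\vt$ satisfies
\[
 \nabla\bar X(0)=\begin{pmatrix}g_1&g_3\\0&g_2\end{pmatrix},
\]
where
\begin{align*}
 g_1&=\kappa\gamma\int_0^1\zeta'(\Gamma_0)\,\zeta'\,d\vt
 =\kappa\gamma\int_0^1\zeta'^2\,d\vt+O(\gamma^2),\\
 g_1+g_2&=\int_0^1\zeta'(\Gamma_0)\,d\vt
 =\gamma\int_0^1\zeta''^2\,d\vt+O(\gamma^2).
\end{align*}
By Poincar\'e's inequality, $\int\zeta''^2\ge\pi^2\int\zeta'^2$. We can therefore
fix $\gamma$ so small that
\begin{equation}\label{gap}
 g_2>g_1>0 .
\end{equation}

Let $P_j$ be the map that follows the characteristics backward from $s_j$ to
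$s_{j+1}$, and then passes from the unit $\ell_j$ to the unit $\ell_{j+1}$. Since
$\alpha\beta<1$, we have $\ell_j/\ell_{j+1}=1+O(1/j)=1+o(a_j)$. Hence $P_j(0)=0$
and, at a point $e$ near the origin,
\[
 \nabla P_j(e)=I-\tfrac25a_j\big(\nabla\bar X(0)+O(|e|)+o(1)\big),
\]
where $o(1)\to0$ as $j\to\infty$. This has two consequences.

First, use the norm $|Y|+\Lambda|H|$, with $\Lambda\ge1$ and $\Lambda g_2\ge2|g_3|$.
In this norm $\nabla P_j$ is a contraction on the ball $\mathcal B$ of radius
$\rho$, if $\rho$ is small and $j_0$ is large. So $P_j(\mathcal B)\subset\mathcal B$.

Second, at points of $\mathcal B$, $\nabla P_j$ maps a vector $(1,q)$ with $|q|\le1$
to a positive multiple of $(1,\tilde q)$, where
\[
 \tilde q=q-\tfrac25a_j\big((g_2-g_1)q+O(q^2+\rho)+o(1)\big).
\]
By \eqref{gap}, we can choose $\delta$ small, then $\rho$ small, then $j_0$ large,
so that $|q|\le\delta$ implies $|\tilde q|\le\delta$. Inside each $I_j$, positions
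and slopes change only by $O(a_j)$.

Now choose a smooth, nonzero $D(s_{j_0},\cdot)$ with compact support. We require
that, over an open interval containing the support, its rescaled graph lies in
$\mathcal B$ and has slope at most $\delta$. Transport this arc backward along the
characteristics. By what precedes it remains a graph, and its ends remain on $H=0$.
Extending by zero, we get a smooth solution of \eqref{Deq} for $0<s\le s_{j_0}$. On
$I_j$ it satisfies
\[
 |D|\le2\rho\ell_j,\qquad|D_y|\le2\delta,\qquad D_s=O(a_j).
\]
For $s\ge s_{j_0}$, extend $D$ independently of $s$; there $Z(G^1+D)=Z(G^1)=0$. Both
$G^1$ and $G^2$ satisfy \eqref{front}, and $G^1\ne G^2$.

\emph{Step 4: Periodization.} Define $T$ by $F(T)=2s_{j_0}$; it is small when $j_0$
is large. Let $\bar u(t,x)$ be the solution given by Theorem~\ref{thm:BV} for the
flux $f_1$, with datum $3$ on $(-\frac12,0)$ and $\frac12$ on $(0,\frac12)$. It is a
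limit of Kruzhkov solutions, which have a common finite speed of propagation. So it
equals $3+z(t)$ near $x=-\frac14$, and $\frac12$ near $x=\frac14$.

For $i=1,2$, define $u^i$ by \eqref{sol} with $G=G^i$ when $|x|\le\frac14$, and by
$\bar u$ elsewhere. Near $y=\pm\frac12$ we have $G^i=s$ and $r=\frac12$, so $u^i$ is
a function on $\T^2$. The two functions are distinct, belong to $C([0,T];L^1)$, and
have the same datum. Their variation is bounded, because $\nabla r$ is integrable
and the fronts are uniformly Lipschitz graphs.

They are Kruzhkov solutions on $[s,T]$ for every $s>0$, so \eqref{ent} holds on all
windows with $s>0$. The path $z$ vanishes at times $t_j\downarrow0$, and hence
$\vp_{0,t}=\vp_{t_j,t}$. Thus \eqref{ent} also holds when $s=0$. This proves (i).

For (ii), omit the variable $y$, and take $f=f_1$, $\kappa=0$ and $\Gamma=\Gamma_0$.
Step~3 involves only $H$, and it uses only
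$g_2=\gamma\int\zeta''^2+O(\gamma^2)>0$. The pattern $r$ is now bounded, and smooth
for $x>0$. At each positive time the shock has already absorbed a neighborhood of
$x=0$, so the variation is locally bounded on $(0,T]$.
\end{proof}

\section{Rough paths and further consequences}\label{sec:general}

Let $\sigma_j\in C_b^\infty(\T\times\R)$. We use the following facts about rough
differential equations \cite[Chapter~11]{FV}, with $x$ treated as a component that
does not move. If $\mathbf z$ is a weakly geometric $\alpha$--H\"older rough path,
then the flow of $d\vp=\sigma(x,\vp)\,d\mathbf z$ belongs to $\cK(N,N\tau^\alpha)$.
Here $N$ is bounded on bounded sets of rough paths, and the flow depends
continuously on $\mathbf z$ for the distance \eqref{dist}. When $m=1$, no rough path
theory is needed: $\vp_t$ is the flow of the vector field $\sigma(x,\cdot)$ at time
$z(t)-z(0)$, and any continuous $z$ is allowed. Theorems~\ref{thm:BV} and
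\ref{thm:convex} now give the following.

\begin{corollary}[Rough signals]
Problem \eqref{eq}--\eqref{data} is well posed, in the sense of
Theorem~\ref{thm:BV}, for every weakly geometric H\"older rough path and every
$u_0\in BV(\T)$. If $f''>0$, it is well posed for every $u_0\in L^\infty(\T)$, in
the sense of Theorem~\ref{thm:convex}. In both cases the solution is a continuous
function of the rough path, with values in $C([0,T];L^1)$.
\end{corollary}

A fractional Brownian motion with $H>\frac14$ has a canonical lift, which is the
almost sure limit of the lifts of its dyadic piecewise linear approximations
\cite{CQ}, \cite[Chapter~15]{FV}. So, outside a single null set, the corresponding
Kruzhkov solutions converge to the entropy solution for all data at once. For $m=1$
this holds for every $H\in(0,1)$.

The solution can also be computed by operator splitting. Let $t_i=i\tau$ and
\[
 u^0=u_0,\qquad u^{i+1}=\vp_{t_i,t_{i+1}}(\cdot,\mathcal S_\tau u^i).
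\]

\begin{theorem}[Error estimate]\label{thm:split}
Let $\vp\in\cK$ and $u_0\in BV(\T)$, and let $u$ be the solution of
Theorem~\ref{thm:BV}. Then $\|u^i-u(t_i)\|_1\le L'\mu(\tau)$ for $t_i\le T$, with
$L'$ independent of $\tau$.
\end{theorem}

\begin{proof}
Put $v^i=\vp_{t_i}^{-1}(u^i)$, so that
$v^{i+1}=\vp_{t_i}^{-1}(\mathcal S_\tau u^i)$. The viscous approximation of this
step satisfies \eqref{E} with the time-independent map $\Phi=\vp_{t_i}$. Hence
\eqref{sup} and \eqref{tv} apply. We mollify $\Phi$ and $v^i$, let $\e\to0$, and
then remove the mollification. This shows first that $1+\|v^i\|_\infty$, and then
that $1+|v^i|_{BV}$, grows at most by a factor $e^{K\tau}$ in each step. So the
$u^i$ are bounded in $L^\infty\cap BV$, uniformly in $\tau$.

By Theorem~\ref{thm:local},
$\|u^{i+1}-U_{t_i,t_{i+1}}u^i\|_1\le K(1+|u_0|_{BV})\,\tau\mu(\tau)$. The
telescoping sum from the proof of Theorem~\ref{thm:BV} completes the argument.
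\end{proof}

\begin{remark}[The It\^o equation]
Let $z$ be a scalar Brownian motion, and let $\vp$ be the flow of the It\^o equation
$d\vp=\sigma(x,\vp)\,dz$. It is the flow of a rough differential equation with the
additional drift $-\frac12\sigma\,\partial_u\sigma$. Suppose that $f'$ and $f''$ are
bounded, and regard $u_0\in BV(\T)$ as a periodic function on $\R$.
Karlsen--Storr\o sten \cite{KS} prove that the above splitting converges to the
stochastic entropy solution, strongly and locally in $(t,x,\omega)$. By
Theorem~\ref{thm:split}, it converges almost surely to our solution. The two notions
therefore agree, and Theorem~\ref{thm:BV}(ii) is a pathwise counterpart, in one
dimension, of the continuous dependence estimates of \cite{CDK}.
\end{remark}

\end{document}
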